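# Nonexistence of stable standing pulses and fineness of stable patterns in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Activator-inhibitor systems with a small activator diffusivity $\epsilon^2$ can support stable pulses and fronts on a line. We study their stable steady states in dimensions $N\ge2$, with no assumption on symmetry or on the shape of the interfaces. For every skew-gradient system with one activator and any number of inhibitors, the inhibitor gradient of a stable state tends to zero uniformly as $\epsilon\to0$. For FitzHugh-Nagumo type systems with a nonlinear inhibitor, a stable state is either constant or a microstructure that fills the whole domain, so all standing pulses are unstable. The interfacial area per unit volume is at least of order $\epsilon^{-1/3}$, as predicted by Nishiura and Suzuki, and this order is attained. For bistable systems on a torus with no variational structure, we prove that the area exceeds $\epsilon^{-\alpha}$ for every $\alpha<1/(N+1)$.

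## 1. Introduction

Spots in a gas discharge, stripes in a chemical gel and patches of vegetation are commonly explained by the competition between a slowly spreading activator and a quickly spreading inhibitor. The simplest such pattern is a standing pulse, a localized excursion from a rest state. Only stable patterns can be observed, so behind every existence theorem lies the question of which steady states are stable. We address it in dimensions $N\ge2$ when the activator diffusivity $d=\epsilon^2$ is small.

Our model case is
$$u_t=d\Delta u+f(u)-v,\qquad \tau v_t=\Delta v-g(v)+u,\tag{1.1}$$
where $f(u)=u(1-u)(u-\beta)$, $0<\beta<1$, and $g\in C^2(\mathbb R)$ satisfies $g(0)=0$, $g'\ge\gamma>0$. The choice $g=\gamma v$ gives the FitzHugh-Nagumo equations. For $g=\gamma v+v^3$, Choi and Lee (2019) constructed standing pulses on the line by constrained minimization. They sought minimizers because saddle points are unstable, and they proposed more general skew-gradient systems as a further subject. With inhibitors $v=(v^1,\dots,v^m)$, such a system reads
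$$u_t=d\Delta u+H_u(u,v),\qquad \boldsymbol\tau v_t=\Delta v-H_v(u,v),\tag{1.2}$$
where $\boldsymbol\tau$ is a positive diagonal matrix (Yanagida, 2002). Unequal inhibitor diffusivities are removed by rescaling $v$. We also consider the general two-component system
$$u_t=d\Delta u+f(u,v),\qquad \tau v_t=\Delta v+g(u,v).\tag{1.3}$$

In one dimension, stable layered solutions with an inhibitor profile of order one persist as $d\to0$ (Nishiura and Fujii, 1987). Pulses and their stability were studied by Chen and Choi (2012), Chen and Hu (2014), and Li, Xing and Yang (2025). In $\mathbb R^N$, radial pulses were constructed by Reinecke and Sweers (1999) and Chen and Tanaka (2014). Transverse instabilities of planar or radial interfaces were analyzed by Ohta, Mimura and Kobayashi (1989), Taniguchi and Nishiura (1994), and Carter et al. (2023).

The closest earlier result is due to Nishiura and Suzuki (1998). They showed that stable layered solutions of (1.3) cannot converge to a smooth interface. They predicted that stable patterns become fine and complicated, and formally derived the length scale $\epsilon^{1/3}$; see also Muratov and Osipov (1996). Fine structure is known for energy minimizers of variational models (Oshita, 2003; Alberti, Choksi and Otto, 2009; Reggiani, 2026). That work compares energies, which gives no information on a state that is merely stable. To our knowledge, the prediction has remained unproved for general stable states.

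In the first two theorems, $\Omega$ is $\mathbb R^N$ or a smooth bounded domain with Neumann boundary conditions. A steady state is a bounded classical stationary solution. It is *stable* if its linearization on $L^2$ has no spectrum in $\{\operatorname{Re}\lambda>0\}$.

**Theorem 1.1.** *Let $N\ge2$, $H\in C^3$ and $H_{vv}\ge\gamma I$ with $\gamma>0$. Given $M,\theta>0$, there is a $d_0>0$, independent of $\boldsymbol\tau$, such that for $d<d_0$ every stable steady state of (1.2) with $|u|+|v|\le M$ satisfies $|\nabla v|\le\theta$ in $\Omega$.*

No bistability is assumed. For (1.1) we can say more. Let $v^*=f((1+\beta)/3)$ be the Maxwell value and $u_-<u_+$ the outer zeros of $f-v^*$. Put $\sigma=|f'(u_\pm)|/2$ and define the transition region
$$\Sigma=\{x:\ f_u>-\sigma\}.$$
A transition layer has width of order $\epsilon$, so $|\Sigma|/\epsilon$ measures the interfacial area.

**Theorem 1.2.** *Let $N\ge2$. Assume that no constant steady state of (1.1) has $f'(u)=0$ or $u=u_\pm$.*

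*(i) If $g(v^*)\notin(u_-,u_+)$, then for small $d$ every stable steady state is constant.*

*(ii) If $g(v^*)\in(u_-,u_+)$, there is a $c>0$ with the following property. Given $\rho,\theta>0$, for small $d$ every nonconstant stable steady state satisfies $\|v-v^*\|_{C^1(\Omega)}<\theta$, and on every ball $B\subset\Omega$ of radius $\rho$,*
$$\operatorname{avg}_B\min_\pm|u-u_\pm|<\theta,\qquad |\operatorname{avg}_Bu-g(v^*)|<\theta,\qquad |\Sigma\cap B|\ge c\,\epsilon^{2/3}|B|.$$

*(iii) If $g(v^*)\in(u_-,u_+)$, $\Omega$ is bounded and $\tau<\gamma^2$, then for small $d$ there is a nonconstant stable steady state with $|\Sigma|\le C\epsilon^{2/3}$.*

*The smallness of $d$ in (i) and (ii) does not depend on $\tau$.*

Thus a stable pattern contains both phases, in a fixed proportion, in every ball. The next statement covers the parameter range of Choi and Lee.

**Corollary 1.3.** *Let $g=\gamma v$ or $g=\gamma v+v^3$, with $0<\gamma\le3$ and $0<\beta<1/2$. For $N\ge2$, small $d$ and all $\tau>0$, every nonzero steady state of (1.1) on $\mathbb R^N$ with $\inf v\le v^*/2$ is unstable. This includes every standing pulse, every finite cluster of spots, and the planar extension of every one-dimensional pulse.*

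For (1.3), let $f,g\in C^3$ on a compact rectangle $\mathcal R=I_1\times I_2$ and assume:

- **(A1)** For each $v\in I_2$, $f(\cdot,v)$ has exactly three zeros $h_-<h_0<h_+$, all interior to $I_1$, with $f_u(h_\pm,v)\le-2\sigma<0<f_u(h_0,v)$.
- **(A2)** On $\mathcal R$ we have $f_v<0<g_u$ and $g_v<0$, and $\int_{h_-}^{h_+}f(u,v)\,du$ vanishes at some $v^*\in I_2$.

We define $\Sigma$ as before, using this $\sigma$.

**Theorem 1.4.** *Let $\Omega$ be a rectangular flat torus of dimension $N\ge2$, and assume (A1) and (A2). Fix $\tau,\theta>0$ and $0<\alpha<1/(N+1)$. For small $d$, every stable steady state of (1.3) with values in $\mathcal R$ and $\|\Delta v\|_{L^2}\ge\theta$ satisfies $|\Sigma|/\epsilon\ge\epsilon^{-\alpha}$. If $g\ne0$ on the branches $u=h_\pm(v)$, the condition on $\Delta v$ can be dropped.*

For $N=2$ this reaches every exponent below the predicted $1/3$. For $N\ge3$ it proves polynomial growth of the area but falls short of $1/3$. In all our results the reaction terms are fixed as $d\to0$, which excludes weakly coupled regimes such as that of van Heijster and Sandstede (2011).

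Section 2 relates stability to a quadratic form, and Section 3 examines the activator on the scale $\epsilon$. Section 4 tests the form with rapid shears, which exist only when $N\ge2$, and proves Theorem 1.1. Theorem 1.2 and its corollary follow in Section 5. For (1.3) no quadratic form is available at the outset. Section 6 shows that the linearization is nevertheless nearly symmetric when the layers are sparse, and Section 7 uses this to prove Theorem 1.4.

## 2. The linearized problem

We write $u_i=\partial_iu$ and $v_i=\partial_iv$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2$. For steady states with a common bound, elliptic estimates give
$$\epsilon|\nabla u|+\epsilon^2|D^2u|+|\nabla v|\le C,\qquad \sup_x\|v\|_{W^{2,q}(B_1(x)\cap\Omega)}\le C_q\quad(q<\infty).\tag{2.1}$$
For (1.2), set $A=-d\Delta-H_{uu}$, $\mathcal B=-\Delta+H_{vv}$ and
$$Q(\phi)=\int_\Omega\big(d|\nabla\phi|^2-H_{uu}|\phi|^2\big)+\langle\mathcal B^{-1}H_{uv}\phi,H_{uv}\phi\rangle,\qquad\phi\in H^1(\Omega).$$
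The two lemmas below are known in substance; compare Yanagida (2002) and Chen and Hu (2014).

**Lemma 2.1.** *A stable steady state of (1.2) has $Q\ge0$.*

*Proof.* Eliminating the inhibitor shows that $\lambda\ge0$ belongs to the spectrum exactly when the self-adjoint operator
$$A+\lambda+H_{uv}\cdot(\mathcal B+\lambda\boldsymbol\tau)^{-1}H_{uv}$$
is not invertible. The bottom of its spectrum is continuous in $\lambda$ and positive for large $\lambda$. If it is negative at $\lambda=0$, it vanishes at some $\lambda>0$. ∎

**Lemma 2.2.** *For (1.1) on a bounded domain with $\tau<\gamma^2$, $Q\ge0$ implies stability.*

*Proof.* Suppose $(A+\lambda)\phi+\psi=0$ and $(\mathcal B+\tau\lambda)\psi=\phi\ne0$ with $\operatorname{Re}\lambda>0$. Then $\gamma\|\psi\|\le\|\phi\|$ and
$$\langle A\phi,\phi\rangle+\langle\mathcal B\psi,\psi\rangle+\lambda\|\phi\|^2+\tau\bar\lambda\|\psi\|^2=0.$$
The imaginary part shows that $\lambda$ is real. Since $(\mathcal B+\tau\lambda)^{-1}\ge\mathcal B^{-1}-\tau\lambda/\gamma^2$, we get $0\ge Q(\phi)+\lambda(1-\tau/\gamma^2)\|\phi\|^2$, a contradiction. ∎

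## 3. The activator on its own scale

In Sections 3 to 5, $(u_n,v_n)$ is a uniformly bounded sequence of stable steady states with $d_n\to0$. We pass to subsequences freely.

Let $x_n\in\overline\Omega$ and $v_n(x_n)\to\bar v$. By (2.1), $u_n(x_n+\epsilon_ny)$ converges locally in $C^1$ to a bounded solution of
$$\Delta U+h(U)=0,\qquad h=H_u(\cdot,\bar v).$$
It is defined on $\mathbb R^N$, or on a half-space with the Neumann condition, in which case we reflect it evenly. We call $U$ a *blow-up*.

**Lemma 3.1.** *Every blow-up satisfies $\int|\nabla\varphi|^2\ge\int h'(U)\varphi^2$ for all $\varphi\in C_c^\infty(\mathbb R^N)$.*

*Proof.* Use $\phi=\varphi((x-x_n)/\epsilon_n)$ in $Q$. For some $q<2$, the Sobolev inequality bounds the nonlocal term by $C\|\phi\|_{L^q}^2=o(\epsilon_n^N)$. Divide by $\epsilon_n^N$ and pass to the limit. In the half-space case $\varphi$ need not vanish on the boundary, so the inequalities for the two halves can be added. ∎

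As in Berestycki, Caffarelli and Nirenberg (1997), this inequality gives a positive entire solution of $\Delta\psi+h'(U)\psi=0$. Put $E_i=\psi\nabla(U_i/\psi)$ and $E=(E_1,\dots,E_N)$. Testing $\operatorname{div}(\psi^2\nabla(U_i/\psi))=0$ with $\eta^2U_i/\psi$ yields
$$\int|E|^2\eta^2\le4\int|\nabla U|^2|\nabla\eta|^2.\tag{3.1}$$

**Lemma 3.2.** *We have $d_n|\nabla u_n|^2\to0$ in $L^1_{\rm loc}(\Omega)$.*

*Proof.* Let $U$ be a blow-up, $P$ a cube of side $L$, and $s$ the mean of $U_i/\psi$ on $P$. The Harnack and Poincaré inequalities give $\int_P(U_i-s\psi)^2\le C_L\int_P|E|^2$. Since $s\psi$ has one sign,
$$\int_P|U_i|\le\Big|\int_PU_i\Big|+2\int_P|U_i-s\psi|\le CL^{N-1}+C_L\Big(\int_P|E|^2\Big)^{1/2}.$$
Sum over cubes $P$ covering a cube of side $R\ge L$. By (3.1) and the Cauchy-Schwarz inequality, the mean of $|\nabla U|$ on the large cube is at most $C/L+C_L/R$. The same holds for $|\nabla U|^2$, with constants common to all blow-ups.

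Covering a compact set by cubes of side $R\epsilon_n$, we find that the upper limit of $\int d_n|\nabla u_n|^2$ over this set is at most $C/L+C_L/R$. Let $R\to\infty$ and then $L\to\infty$. ∎

Related energy estimates for stable solutions appear in Villegas (2020). Part (i) of the next lemma is a case of the Liouville theorem of Liu, Wang, Wei and Wu (2023); we include a short proof.

**Lemma 3.3.** *Let $U$ be a blow-up for (1.1), so that $h=f-\bar v$, and let $\bar v\ne v^*$.*

*(i) If all zeros of $h$ are simple, then $U$ is constant.*

*(ii) If $h$ has a double zero $z_0$ and a simple zero $z_1$, there is a $\delta_0>0$, independent of $U$, such that $|U(0)-z_1|<\delta_0$ implies $U\equiv z_1$.*

*Proof.* (i) Choose $s>0$ with $|h'|>s$ at every zero, and put $Z=\{y:h'(U(y))\ge-s\}$. We claim that there are $R,c>0$ with $\int_{B_R(y)}|E|^2\ge c$ for all $y\in Z$.

Otherwise, translating and normalizing $\psi$ gives a limit $(\bar U,\bar\psi)$ with $E=0$ and $h'(\bar U(0))\ge-s$. Then $\nabla\bar U$ is a constant vector times $\bar\psi>0$, so $\bar U$ is one-dimensional and monotone. As $\bar v\ne v^*$, there is no heteroclinic solution. Hence $\bar U$ is a constant zero of $h$ with $h'>s$, which is incompatible with $\bar\psi>0$.

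Take $\eta=e^{-\kappa|y|}$ with $0<\kappa\le1$. The claim and (3.1) give $\int_Z\eta^2\le C\kappa^2\int|\nabla U|^2\eta^2$. Testing $\Delta U_i+h'(U)U_i=0$ with $U_i\eta^2$ gives
$$(s-\kappa^2)\int|\nabla U|^2\eta^2\le C\int_Z\eta^2.$$
For small $\kappa$ these force $\nabla U=0$.

(ii) By symmetry assume $z_0<z_1$, so that $h>0$ between them. The maximum principle gives $z_0\le U\le z_1$. On a large ball, minimizing the energy produces a solution $w$ with $w=z_0$ on the boundary and $z_0<w<z_1$ inside.

If $U(0)$ is close to $z_1$, the Harnack inequality gives $U>w$ on this ball. Also $U>z_0$ everywhere. As we translate $w$, the strong maximum principle forbids a first contact, so $\inf U\ge\max w>z_0$. Since $h(\inf U)\le0$, we conclude that $U\equiv z_1$. ∎

## 4. Shear perturbations

Testing stability with derivatives of the solution goes back to Casten and Holland (1978) and Matano (1979). We modulate $u_i$ rapidly in a direction orthogonal to $e_i$, without reference to any interface. Let $\mathcal B_0=-\Delta+\gamma$ on $\Omega$ and $\|h\|_*^2=\langle\mathcal B_0^{-1}h,h\rangle$.

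**Lemma 4.1.** *A stable steady state of (1.2) satisfies, with $\varrho=d|\nabla u|^2$,*
$$\int|v_i|^2|\nabla\eta|^2\le\int\varrho|\nabla\eta|^2+\|2\nabla\eta\cdot\nabla v_i+v_i\Delta\eta\|_*^2\tag{4.1}$$
*for all $i$ and all complex $\eta\in C_c^\infty(\Omega)$.*

*Proof.* Differentiating the equations gives $Au_i=H_{uv}\cdot v_i$ and $\mathcal Bv_i=-H_{uv}u_i$. Hence
$$Q(\eta u_i)=d\int u_i^2|\nabla\eta|^2-\int|\eta|^2v_i\cdot\mathcal Bv_i+\langle\mathcal B^{-1}\eta\mathcal Bv_i,\eta\mathcal Bv_i\rangle.$$
Write $\eta\mathcal Bv_i=\mathcal B(\eta v_i)+r$ with $r=2\nabla\eta\cdot\nabla v_i+v_i\Delta\eta$. Note that
$$\langle r,\eta v_i\rangle=\int\bar\eta\operatorname{div}(|v_i|^2\nabla\eta)=-\int|v_i|^2|\nabla\eta|^2.$$
Expanding both terms, we obtain
$$\langle\mathcal B^{-1}\eta\mathcal Bv_i,\eta\mathcal Bv_i\rangle-\int|\eta|^2v_i\cdot\mathcal Bv_i=\langle\mathcal B^{-1}r,r\rangle-\int|v_i|^2|\nabla\eta|^2.\tag{4.2}$$
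Now use $Q\ge0$ and $\mathcal B\ge\mathcal B_0$. ∎

The nonlinearity has disappeared from (4.1), and the inequality survives weak limits. For $K\ge1$ define
$$\omega_K(h)=\int\min\{1,|\xi|^2/K^2\}\,|\hat h(\xi)|^2\,d\xi.$$
For $h\in L^2$ this tends to $0$ as $K\to\infty$. Averaging $\|h(\cdot+y)-h\|^2$ over $|y|\le1/K$ also gives
$$\omega_K(h)\le CK^{-1}\|h\|_{L^\infty}\|\nabla h\|_{L^1}.\tag{4.3}$$

**Lemma 4.2.** *Let $N\ge2$. Suppose $v\in H^2_{\rm loc}(\Omega)$ and $0\le\varrho\in L^1_{\rm loc}(\Omega)$ satisfy (4.1), and put $w=-\Delta v+\gamma v$. For real $\zeta\in C_c^\infty(\Omega)$ and $K\ge1$,*
$$\int\zeta^2\big(|\Delta v|^2+\gamma|\nabla v|^2\big)+\int\Delta v\cdot(\nabla\zeta^2\cdot\nabla)v\le N\int\varrho\,(4K^2\zeta^2+|\nabla\zeta|^2)+C\omega_K(\zeta w)+\frac CK\|w\nabla\zeta\|^2,\tag{4.4}$$
*where $C$ depends only on $\Omega$ and $\gamma$.*

*Proof.* Identity (4.2) also holds with $\mathcal B_0$ in place of $\mathcal B$, in the sense of duality. Choose $j\ne i$ and $\eta=\zeta e^{\mathrm ikx_j}$. Then (4.1) becomes
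$$\langle\partial_iw,\zeta^2v_i\rangle\le\int\varrho\,(k^2\zeta^2+|\nabla\zeta|^2)+\|e^{\mathrm ikx_j}\zeta\,\partial_iw\|_*^2.$$
The sum over $i$ of the left side is the left side of (4.4).

By the extension theorem, $\|\cdot\|_*\le C\|\cdot\|_{H^{-1}(\mathbb R^N)}$ on distributions compactly supported in $\Omega$. Since $\zeta\partial_iw=\partial_i(\zeta w)-w\zeta_i$, the last term is at most
$$C\int\frac{\xi_i^2|\widehat{\zeta w}|^2+|\widehat{w\zeta_i}|^2}{1+|\xi+ke_j|^2}\,d\xi.$$
Because $j\ne i$, we have $|\xi+ke_j|\ge|\xi_i|$. For $k\in[K,2K]$ it follows that
$$\frac{\xi_i^2}{1+|\xi+ke_j|^2}\le\min\Big\{1,\frac{4|\xi|^2}{K^2}\Big\}.$$
The average of $(1+|\xi+ke_j|^2)^{-1}$ over these $k$ is at most $\pi/K$. Averaging in $k$ proves (4.4). ∎

*Proof of Theorem 1.1.* Suppose $|\nabla v_n(x_n)|>\theta$. If $\Omega=\mathbb R^N$, translate so that $x_n=0$. By (2.1), $v_n\to v$ in $C^1_{\rm loc}(\overline\Omega)$ and weakly in $H^2_{\rm loc}$. The limit is nonconstant, and $\nabla v$ and $\Delta v$ are bounded.

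For fixed $\eta$, the functions $2\nabla\eta\cdot\nabla\partial_iv_n+\partial_iv_n\Delta\eta$ converge weakly in $L^2$ and have a common compact support. They therefore converge in $\|\cdot\|_*$. By Lemma 3.2, $v$ satisfies (4.1) with $\varrho=0$. Letting $K\to\infty$ in (4.4) gives
$$\int\zeta^2\big(|\Delta v|^2+\gamma|\nabla v|^2\big)\le-\int\Delta v\cdot(\nabla\zeta^2\cdot\nabla)v.$$

On $\mathbb R^N$, approximation allows $\zeta=e^{-\kappa\sqrt{1+|x|^2}}$. The right side is then at most $\int\zeta^2(|\Delta v|^2+\kappa^2|\nabla v|^2)$, so $\nabla v=0$ when $\kappa^2<\gamma$.

On a bounded domain, take $\zeta=\chi(\operatorname{dist}(x,\partial\Omega)/s)$, where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Since $v\in C^1(\overline\Omega)$ has zero normal derivative, the right side tends to $0$ as $s\to0$. Again $\nabla v=0$, a contradiction. ∎

## 5. Space-filling patterns

We turn to (1.1) under the assumption of Theorem 1.2. Choose $M$ with $f(u)\operatorname{sgn}u<-|u|/\gamma$ for $|u|\ge M$. The maximum principle gives $\gamma\|v\|_\infty\le\|u\|_\infty\le M$ for every steady state, so Theorem 1.1 applies.

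Let $D=\Omega$ if $\Omega$ is bounded. Otherwise let $D$ be any fixed ball, and allow arbitrary translations of $(u_n,v_n)$. By Theorem 1.1 we may assume that $v_n$ tends to a constant $\bar v$ uniformly on $D$. Put $\mathcal Z=\{z:f(z)=\bar v,\ f'(z)\le0\}$.

**Lemma 5.1.** *On $D$ we have $u_n\rightharpoonup g(\bar v)$ weakly and $\operatorname{dist}(u_n,\mathcal Z)\to0$ in measure. If $\bar v\ne v^*$, then $u_n\to z=g(\bar v)$ uniformly, with $f(z)=\bar v$ and $f'(z)<0$.*

*Proof.* The weak limit follows from $u_n-g(v_n)=-\Delta v_n$ and $\nabla v_n\to0$. By Lemma 3.2 and Fubini's theorem, along a subsequence the blow-ups at almost every fixed point are constant. These constants lie in $\mathcal Z$ by Lemma 3.1. This gives the convergence in measure.

Let $\bar v\ne v^*$. If the zeros of $f-\bar v$ are simple, Lemma 3.3(i) gives $\operatorname{dist}(u_n,\mathcal Z)\to0$ uniformly. Since $D$ is connected, the conclusion follows.

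In the case of a double zero, Lemma 3.3(ii) shows that $|u_n-z_1|\ne\delta_0/2$ on $D$ for large $n$. So either $u_n\to z_1$ uniformly, or $u_n\to z_0$ in measure. The second alternative makes $(z_0,\bar v)$ a constant steady state with $f'(z_0)=0$, which is excluded. ∎

**Lemma 5.2.** *If all $(u_n,v_n)$ are nonconstant, then $v_n\to v^*$ uniformly on $\Omega$, and $u_-<g(v^*)<u_+$.*

*Proof.* The function $z-g(f(z))$ increases on each of the two intervals where $f'<0$. Lemma 5.1 therefore leaves at most three possible values of $\bar v$. By connectedness, $v_n$ converges uniformly on $\Omega$ to one of them.

Suppose it is not $v^*$. Then $u_n\to z$ uniformly on $\Omega$, with $f'(z)<0$. Put $y=d_n(u_n-z)^2+(v_n-\bar v)^2$. The coupling terms cancel, and for large $n$,
$$\tfrac12\Delta y\ge-(u_n-z)(f(u_n)-f(z))+(v_n-\bar v)(g(v_n)-g(\bar v))\ge cy.$$
The maximum principle gives $y=0$, a contradiction.

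Hence $\bar v=v^*$ and $\mathcal Z=\{u_-,u_+\}$. Lemma 5.1 gives $g(v^*)\in[u_-,u_+]$. The endpoints are excluded by assumption. ∎

These lemmas prove Theorem 1.2(i) and all of (ii) except the area bound.

**Lemma 5.3.** *In the setting of Lemma 5.2, let $B$ be a ball with $\overline B\subset\Omega$. Then $|\Sigma_n\cap B|\ge c\epsilon_n^{2/3}|B|$ for large $n$, with $c>0$ independent of $B$.*

*Proof.* Choose $\zeta\in C_c^\infty(\frac12B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\frac14B$. We have $\Delta v_n=g(v_n)-u_n$, and $g(v^*)\ne u_\pm$. By Lemma 5.1 and Theorem 1.1, the left side of (4.4) is at least $c|B|-o(1)$.

Take $K=\epsilon_n^{-1/3}$. By (2.1), $\varrho\le C\epsilon_n|\nabla u_n|$ and $|\nabla w|\le C(|\nabla u_n|+1)$. Thus (4.3) and (4.4) give
$$c|B|\le C\epsilon_n^{1/3}\int_{\frac12B}|\nabla u_n|+o(1).$$
Kato's inequality gives $d_n\Delta|\nabla u_n|\ge-f'(u_n)|\nabla u_n|-|\nabla v_n|$. Testing it with a cutoff supported in $B$, we get
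$$\sigma\int_{\frac12B}|\nabla u_n|\le C\epsilon_n^{-1}|\Sigma_n\cap B|+C_B.$$
The two estimates prove the lemma. ∎

Any sequence of balls of radius $\rho$ in $\Omega$ has a subsequence that contains a fixed ball of radius $\rho/2$, after translation if $\Omega=\mathbb R^N$. So Theorem 1.2(ii) follows.

*Proof of Theorem 1.2(iii).* Modify $f$ and $g$ outside a large interval so that their derivatives are bounded, keeping the inequalities used for the a priori bound. This does not change the steady states. With $F'=-f$ and $G'=g$, consider the reduced functional used by Choi and Lee,
$$J(u)=\int\Big(\frac d2|\nabla u|^2+F(u)\Big)+\max_v\int\Big(uv-\frac12|\nabla v|^2-G(v)\Big).$$
Substitute $v=v^*+z$ and drop an additive constant. Then
$$J(u)=\int\Big(\frac d2|\nabla u|^2+F_*(u)\Big)+J_1(u),\qquad 0\le J_1(u)\le\tfrac12\|u-g(v^*)\|_*^2.$$
Here $F_*\ge0$ vanishes only at $u_\pm$, and $J_1$ vanishes only at $u\equiv g(v^*)$. The direct method gives a minimizer, which is a steady state by elliptic regularity. Its second variation is $Q$, so it is stable by Lemma 2.2.

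We use the classical stripe competitor. Let $u(x_1)$ have period $\epsilon^{1/3}$ and mean $g(v^*)$, and let it equal $u_\pm$ except on linear transitions of width $\epsilon$. The local terms are $O(\epsilon^{2/3})$. Also $u-g(v^*)=\partial_1b$ with $|b|\le C\epsilon^{1/3}$, so integration by parts and the trace theorem give $\|u-g(v^*)\|_*\le C\epsilon^{1/3}$.

Thus $\min J\le C\epsilon^{2/3}$. On constants $J\ge c>0$, so the minimizer is nonconstant. Finally $F_*(u)\ge c$ on $\Sigma$, which gives $|\Sigma|\le C\epsilon^{2/3}$. ∎

*Proof of Corollary 1.3.* A nonzero constant state satisfies $u=g(f(u))$, which requires $\beta<u<1$. There $0<f(u)\le u/4$, so $g(f(u))\le(\gamma/4+1/64)u<u$. Hence $(0,0)$ is the only constant state. Since $f'(0)\ne0$ and $v^*>0$, Theorem 1.2 applies. ∎

## 6. Approximate symmetry of the linearization

From now on $f$ and $g$ are the functions in (1.3), and $\Omega$ is a torus. We argue by contradiction. Consider stable states with $\epsilon\to0$, values in $\mathcal R$, and
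$$|\Sigma|\le\epsilon^{1-\alpha}.$$
We write $X\lesssim Y$ if $X\le C_s\epsilon^{-s}Y$ for every $s>0$. Put $\delta=\epsilon^{(1-\alpha)/N}\ge\epsilon^{1/2}$ and $L=\log^2(1/\epsilon)$.

Set $a=-f_v$, $b=g_u$, $A=-\epsilon^2\Delta-f_u$ and $\mathcal B=-\Delta-g_v$. The eigenvalue problem is
$$(A+\lambda)\phi+a\psi=0,\qquad(\mathcal B+\tau\lambda)\psi=b\phi.\tag{6.1}$$
The pair $(u_i,v_i)$ solves it with $\lambda=0$.

As in the method of Nishiura and Fujii (1987), we separate the layers from the outer region. Define
$$V=\max\{-f_u,\sigma/2\},\qquad W=V+f_u,\qquad R_\lambda=(-\epsilon^2\Delta+V+\lambda)^{-1}.$$
Then $W\ge0$ is supported in $\Sigma_0=\{f_u\ge-\sigma/2\}$. Let $\Sigma_j$ be the $jL\epsilon$-neighborhood of $\Sigma_0$. By (2.1), each point of $\Sigma_0$ is the center of a ball of radius $c\epsilon$ contained in $\Sigma$. A covering argument gives $|\Sigma_2|\lesssim\delta^N$.

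For $\operatorname{Re}\lambda\ge0$, Kato's inequality gives $|R_\lambda h|\le(-\epsilon^2\Delta+\sigma/2)^{-1}|h|$. So $R_\lambda$ is uniformly bounded on every $L^q$. Between sets at distance $L\epsilon$, its norm is smaller than any power of $\epsilon$.

From $u_i=R_0Wu_i-R_0(av_i)$ we obtain
$$\|\nabla u\|_{L^1}\le C\epsilon^{-\alpha},\qquad|\nabla u|\le C\ \text{ outside }\Sigma_1.\tag{6.2}$$
With $p=\epsilon\nabla u$, the Hölder and Sobolev inequalities now give
$$\|\psi\|_{L^2(\Sigma_2)}+\||p|^{1/2}\psi\|\lesssim\delta\|\psi\|_{H^1}.\tag{6.3}$$

Introduce the operators
$$\tilde a_\lambda=WR_\lambda a,\qquad\tilde b_\lambda=WR_\lambda b,\qquad\tilde b_\lambda^{\,t}=bR_\lambda W,$$
$$M_\lambda=\mathcal B+\tau\lambda+bR_\lambda a+bR_\lambda WR_\lambda a,\qquad\tilde{\mathcal B}=\mathcal B+ab/V.$$

**Lemma 6.1.** *Let $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le C$. In the norm of operators from $H^1$ to $L^2$,*
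$$\|\tilde a_\lambda\|+\|\tilde b_\lambda\|\lesssim\delta,\qquad\|\tilde a_\lambda-\tilde a_0\|+\|\tilde b_\lambda-\tilde b_0\|\lesssim|\lambda|\delta,\qquad\Big\|M_\lambda-\mathcal B-\tau\lambda-\frac{ab}{V+\lambda}\Big\|\lesssim\delta.$$
*The operator $M_\lambda$ is uniformly coercive on $H^1$, and $\|M_\lambda^{-1}-\tilde{\mathcal B}^{-1}\|_{H^{-1}\to H^1}\lesssim\delta+|\lambda|$. Under the substitution $\Phi=\phi+R_\lambda(a\psi)$, problem (6.1) is equivalent to*
$$(A+\lambda)\Phi+\tilde a_\lambda\psi=0,\qquad M_\lambda\psi=\tilde b_\lambda^{\,t}\Phi.\tag{6.4}$$

*Proof.* The first two bounds follow from (6.3), the decay of $R_\lambda$, and $R_\lambda-R_0=-\lambda R_\lambda R_0$.

For the third, put $\chi=a\psi/(V+\lambda)$. Then $R_\lambda(a\psi)-\chi=R_\lambda(\epsilon^2\Delta\chi)$. Its norm is at most $C\epsilon\|\nabla\chi\|\lesssim\delta\|\psi\|_{H^1}$ by (6.3). The statements on $M_\lambda$ follow because $\operatorname{Re}\,ab/(V+\lambda)>0$.

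Finally, $A+\lambda=R_\lambda^{-1}-W$ turns the first equation of (6.1) into that of (6.4). The latter can be written as $\Phi=R_\lambda W\Phi-R_\lambda WR_\lambda(a\psi)$. Inserting this in the second equation of (6.1) gives $M_\lambda\psi=\tilde b_\lambda^{\,t}\Phi$. The steps are reversible. ∎

Problem (6.4) would be essentially symmetric if $\tilde a_0$ were a multiple of $\tilde b_0$. We show that this is nearly so, with the factor
$$\kappa=\int_{u_-}^{u_+}a(s,v^*)\,ds\Big/\int_{u_-}^{u_+}b(s,v^*)\,ds>0,\qquad u_\pm=h_\pm(v^*).$$
Let $-\mu_0$ be the lowest eigenvalue of $A$, with eigenfunction $\psi_0>0$. Put
$$\mu=2|\mu_0|+\epsilon\le C,\qquad X=\epsilon\nabla\log\psi_0,\qquad E_i=\epsilon\nabla p_i-Xp_i.$$
By the Harnack inequality and (2.1), $X$ and $E$ are uniformly bounded. The ground state identity reads
$$\|\phi\|_A^2:=\langle(A+\mu)\phi,\phi\rangle=\|\epsilon\nabla\phi-X\phi\|^2+(\mu-\mu_0)\|\phi\|^2,\qquad\mu-\mu_0\ge\mu/2.\tag{6.5}$$
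We measure the local deviation from a flat layer by
$$m(x)=L\mu+\sup_{B_{3L\epsilon}(x)}|E|.$$

**Lemma 6.2.** *We have $\|m\psi\|_{L^2(\Sigma_2)}\lesssim\mu^{1/2}\delta\|\psi\|_{H^1}$.*

*Proof.* We may take $\psi$ real. Apply (6.5) to $p_i\psi$ and use $Ap_i=-\epsilon av_i$. This gives
$$\int|\psi E_i+\epsilon p_i\nabla\psi|^2=\int\big(\epsilon^2p_i^2|\nabla\psi|^2-\epsilon av_ip_i\psi^2+\mu_0p_i^2\psi^2\big).$$
By (6.3) and $\epsilon^2\le\mu\delta^2$, we get $\|E\psi\|^2\lesssim\mu\delta^2\|\psi\|_{H^1}^2$.

In the variable $x/\epsilon$, the quotient $s=p_i/\psi_0$ satisfies $\Delta s+2X\cdot\nabla s=O(\mu)/\psi_0$, and $E_i=\psi_0\nabla s$. The interior gradient estimate and the Harnack and Poincaré inequalities give
$$\sup_{B_\epsilon(x)}|E|^2\le C\mu^2+C\operatorname{avg}_{B_{2\epsilon}(x)}|E|^2.$$
Hence $m(x)^2\lesssim\mu^2+\operatorname{avg}_{B_{4L\epsilon}(x)}|E|^2$. Multiply by $\psi(x)^2$ and integrate over $\Sigma_2$. In the resulting double integral, use $\psi(x)^2\le2\psi(y)^2+2|\psi(x)-\psi(y)|^2$ and the boundedness of $E$. We obtain
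$$\int_{\Sigma_2}m^2\psi^2\lesssim\mu^2\delta^2\|\psi\|_{H^1}^2+\|E\psi\|^2+\epsilon^2\|\nabla\psi\|^2,$$
which proves the lemma. ∎

Put $f^*=f(\cdot,v^*)$ and $\Theta(u)=-2\int_{u_-}^uf^*$. The function $\Theta$ vanishes only at $u_\pm$, and $\Theta''(u_\pm)>0$. The next proof uses the $P$-function of Modica (1985).

**Lemma 6.3.** *On $\Sigma_2$ we have $|v-v^*|+\big||p|^2-\Theta(u)\big|\le CLm$.*

*Proof.* Fix $x\in\Sigma_2$ and write $m=m(x)\ge L\epsilon$. We may assume that $Lm$ is small, since otherwise the bound is trivial. Choose $x_0\in\Sigma_0$ within $2L\epsilon$ of $x$, and put $f_0=f(\cdot,v(x_0))$. On $B_{3L\epsilon}(x)$ we have $|v-v(x_0)|\le Cm$ and
$$\epsilon^2u_{ij}=p_iX_j+O(m),\qquad f_0(u)=-p\cdot X+O(m).$$
Therefore $P=\frac12|p|^2+\int^uf_0$ satisfies $\epsilon|\nabla P|\le Cm$. Its oscillation on this ball is at most $CLm$.

Starting at $x_0$, follow the directions $\pm\nabla u/|\nabla u|$ until $|p|\le m$. Along either path, $|p|\ge c(|f_0(u)|+m)$ and $u$ is monotone. The zeros of $f_0$ are simple, so each path has length at most
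$$C\epsilon\int_{I_1}\frac{du}{|f_0(u)|+m}\le C\epsilon\log\frac1\epsilon<\frac{L\epsilon}2.$$
At the endpoints $x_\pm$ we have $|f_0(u)|\le Cm$, so $u(x_\pm)$ is within $Cm$ of a zero of $f_0$.

This zero cannot be $h_0$. Indeed, $\epsilon|\nabla p|\le C(|p|+m)$, so Gronwall's inequality would keep $u$ near $h_0$ on $B_{R\epsilon}(x_\pm)$ for a large fixed $R$. Then $\mu_0\ge c>0$, contrary to $\mu\le m$.

Since $x_0\in\Sigma_0$, the value $u(x_0)$ stays a fixed distance from $h_\pm$. As $u(x_-)\le u(x_0)\le u(x_+)$, we conclude that $u(x_\pm)=h_\pm(v(x_0))+O(m)$.

Comparing $P(x_+)$ with $P(x_-)$ gives $\int_{h_-}^{h_+}f_0=O(Lm)$. By (A2), $v(x_0)-v^*=O(Lm)$. Comparing $P(x)$ with $P(x_-)$ then gives the estimate for $|p|^2$. ∎

**Lemma 6.4.** *We have $|\langle(\tilde a_0-\kappa\tilde b_0)\psi,\phi\rangle|\lesssim\delta\|\psi\|_{H^1}\|\phi\|_A$.*

*Proof.* Take $\phi$ and $\psi$ real.

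*Step 1.* The function $\mathcal I(u)=\int_{u_-}^u(a-\kappa b)(s,v^*)\,ds$ vanishes at $u_\pm$. Choose an affine $y_2(u)$ such that $\mathcal I+y_2f^*$ has double zeros at $u_\pm$. Then $y_1=(\mathcal I+y_2f^*)/\Theta$ belongs to $C^1(I_1)$. Define the bounded vector field
$$Y=y_1(u)\,p+y_2(u)\,X.$$
Use $\epsilon\operatorname{div}X+|X|^2=\mu_0-f_u$ and $p\cdot X=-f+O(m)$, and then Lemma 6.3. On $\Sigma_2$ we get
$$\epsilon\operatorname{div}Y+X\cdot Y=y_1'|p|^2-2y_1f-y_2'f-y_2f_u+O(m)=(y_1\Theta-y_2f^*)'(u)+O(Lm).$$
Since $y_1\Theta-y_2f^*=\mathcal I$, this says
$$a-\kappa b=\epsilon\operatorname{div}Y+X\cdot Y+O(Lm)\quad\text{on }\Sigma_2.\tag{6.6}$$

*Step 2.* We must estimate $\int(a-\kappa b)\psi\phi'$, where $\phi'=R_0W\phi=\phi-z$ and $z=R_0A\phi$. The Cauchy-Schwarz inequality for (6.5) gives
$$\langle(A+W)z,z\rangle=\langle A\phi,z\rangle\le C\|\phi\|_A\|z\|_A.$$
Since $\|z\|_A^2\le C\langle(A+W)z,z\rangle$, it follows that $\|\phi'\|_A\le C\|\phi\|_A$. Moreover $\|\phi'\|\le C\mu^{-1/2}\|\phi\|_A$, and outside $\Sigma_1$ the norm of $\phi'$ is at most $\epsilon\|\phi\|_A$.

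Take a cutoff $\chi$ equal to $1$ on $\Sigma_1$ and $0$ outside $\Sigma_2$, with $\epsilon|\nabla\chi|\le1$. Multiply (6.6) by $\chi\psi\phi'$ and integrate by parts. This bounds $|\int(a-\kappa b)\psi\phi'|$ by a constant times
$$\epsilon\|\psi\|\|\phi\|_A+\|\psi\|_{L^2(\Sigma_2)}\|\epsilon\nabla\phi'-X\phi'\|+\epsilon\|\nabla\psi\|\|\phi'\|+L\|m\psi\|_{L^2(\Sigma_2)}\|\phi'\|.$$
Now apply (6.3), (6.5), Lemma 6.2 and $\epsilon\mu^{-1/2}\le\delta$. ∎

Define the self-adjoint operator $S$ and the error $Z(\lambda)$ by
$$S=A+\kappa\tilde b_0\tilde{\mathcal B}^{-1}\tilde b_0^{\,t},\qquad S+Z(\lambda)=A+\tilde a_\lambda M_\lambda^{-1}\tilde b_\lambda^{\,t}.$$
Put $\|\phi\|_S^2=\langle(S+\mu)\phi,\phi\rangle$. This is comparable to $\|\phi\|_A^2+\|\tilde b_0^{\,t}\phi\|_{H^{-1}}^2$.

**Corollary 6.5.** *For $|\lambda-\mu|<\mu$, the operator $S+\lambda+Z(\lambda)$ is injective, and*
$$|\langle Z(\lambda)\phi_1,\phi_2\rangle|\lesssim\delta\|\phi_1\|_S\|\phi_2\|_S.$$

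*Proof.* Injectivity follows from stability and (6.4). Write
$$Z(\lambda)=(\tilde a_\lambda-\kappa\tilde b_0)M_\lambda^{-1}\tilde b_\lambda^{\,t}+\kappa\tilde b_0M_\lambda^{-1}(\tilde b_\lambda^{\,t}-\tilde b_0^{\,t})+\kappa\tilde b_0(M_\lambda^{-1}-\tilde{\mathcal B}^{-1})\tilde b_0^{\,t}.$$
We have $|\lambda|\|\phi\|\le C\|\phi\|_A$. Lemmas 6.1 and 6.4 therefore bound the first two terms. For the third, use Lemma 6.1 together with $|\lambda|\|\tilde b_0^{\,t}\phi\|_{H^{-1}}\lesssim\delta\|\phi\|_A$. ∎

## 7. From the spectrum to the quadratic form

Approximate eigenfunctions of a non-self-adjoint operator need not indicate nearby eigenvalues. For nearly Hermitian matrices, however, Kahan (1975) showed that the loss is only logarithmic in the dimension. We prove a version of this principle for holomorphic families.

We use the following properties of the regularized determinant $D=\det_N(1+K)$ on the Schatten class with norm $\|\cdot\|_N$ (Dunford and Schwartz, 1963, Section XI.9):

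- $D$ is holomorphic in $K$, and it is nonzero exactly when $1+K$ is invertible.
- Both $|D|$ and $\|D(1+K)^{-1}\|$ are at most $\exp(C+C\|K\|_N^N)$.
- If $\|K\|\le1/2$, then $|\log|D||\le C\|K\|_N^N$.

**Lemma 7.1.** *We have $S\ge-C_s\epsilon^{-s}\delta\mu$ for every $s>0$.*

*Proof.* Put $\Lambda=(S+\mu)^{-1/2}$. On the disc $|\lambda-\mu|<\mu$, consider
$$\mathcal F(\lambda)=\mathcal F_0(\lambda)+\Lambda Z(\lambda)\Lambda,\qquad\mathcal F_0(\lambda)=(S+\lambda)(S+\mu)^{-1}.$$
By Corollary 6.5, $\mathcal F$ is injective and $\|\Lambda Z\Lambda\|\le\delta_1:=C_s\epsilon^{-s}\delta$. Take $s$ so small that $\delta_1\to0$.

The $j$-th eigenvalue of $S+\mu$ is at least $\max\{\epsilon/2,\ c\epsilon^2j^{2/N}-C\}$, and $\|Z\|\le C$. Hence $\|\mathcal F-1\|_N\le\epsilon^{-C}$. In particular $\mathcal F$ is invertible. So $\log|\det_N\mathcal F|$ is harmonic in the disc, at most $\epsilon^{-C}$ throughout, and at least $-\epsilon^{-C}$ at the center.

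Put $t=16\delta_1\mu$. Suppose $S$ has an eigenvalue $-\lambda_1$ with $\lambda_1\ge C_1t\log(1/\epsilon)$, where $C_1$ is a large constant. Note that $\lambda_1\le\mu/2$. The rectangle
$$|\operatorname{Re}\lambda-\lambda_1|\le\lambda_1/2,\qquad|\operatorname{Im}\lambda|\le t$$
lies at distance at least $\lambda_1/4\ge\epsilon\mu$ from the boundary of the disc. The Harnack inequality gives $\log|\det_N\mathcal F|\ge-\epsilon^{-C}$ on it. Consequently $\log\|\mathcal F^{-1}\|\le\epsilon^{-C_2}$ there, with $C_2$ independent of $C_1$.

On the horizontal sides, self-adjointness gives $\|\mathcal F_0^{-1}\|\le2\mu/t=1/(8\delta_1)$. Hence $\|\mathcal F^{-1}\|\le1/(7\delta_1)$ there. By the maximum principle, the subharmonic function $\log\|\mathcal F^{-1}(x+\mathrm iy)\|$ is bounded on the rectangle by the harmonic function
$$\log\frac1{7\delta_1}+2\epsilon^{-C_2}\cos(y/t)\,\frac{\cosh((x-\lambda_1)/t)}{\cosh(\lambda_1/2t)}.$$
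For large $C_1$, this gives $\|\mathcal F(\lambda_1)^{-1}\|\le e/(7\delta_1)<1/\delta_1$. But $\mathcal F_0(\lambda_1)$ has a nontrivial kernel, so $\|\mathcal F(\lambda_1)^{-1}\|\ge1/\delta_1$. This contradiction proves the lemma. ∎

**Lemma 7.2.** *For every $s>0$ and all $\phi\in H^1$,*
$$\langle S\phi,\phi\rangle\ge-C_s\epsilon^{1-s}\delta\|\phi\|^2,\qquad\|\phi\|_A^2\le3|\langle A\phi,\phi\rangle|+C_s\epsilon^{1-s}\|\phi\|^2.$$

*Proof.* If $\mu_0\le0$, both statements follow from $S\ge A\ge|\mu_0|$.

Let $\mu_0>0$. Take a partition of unity $\sum\chi_j^2=1$ by functions supported in balls of radius $\epsilon^{1/2}$, with $\sum|\nabla\chi_j|^2\le C/\epsilon$. For some $j$, the nonzero function $\phi=\chi_j\psi_0$ satisfies
$$\langle A\phi,\phi\rangle\le(-\mu_0+C\epsilon)\|\phi\|^2.$$
For $q\in(2N/(N+2),2)$, we have $\|\tilde b_0^{\,t}\phi\|_{H^{-1}}\le C_q\|\phi\|_{L^q}$. Hölder's inequality then gives $\|\tilde b_0^{\,t}\phi\|_{H^{-1}}^2\lesssim\epsilon\|\phi\|^2$.

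Lemma 7.1 now yields $\mu_0\lesssim\epsilon+\delta\mu$. Hence $\mu\lesssim\epsilon$, and both statements follow. ∎

It remains to exhibit a shear perturbation that violates this bound.

*Proof of Theorem 1.4.* Since $\|\Delta v\|\ge\theta$, some index $i$ has $\|\nabla v_i\|\ge\theta/N$. Put
$$\Phi=u_i+R_0(av_i)=R_0Wu_i.$$
By (6.4), $A\Phi=-\tilde a_0v_i$ and $M_0v_i=\tilde b_0^{\,t}\Phi$. From $|Wu_i|\le C\epsilon^{-1}\mathbf 1_\Sigma$ we get
$$\|\Phi\|^2\le C\epsilon^{-1-\alpha},\qquad|\langle A\Phi,\Phi\rangle|\le C\|\Phi\|_{L^1}\le C\epsilon^{-\alpha}.$$
Thus $\|\Phi\|_A^2\lesssim\epsilon^{-\alpha}$ by Lemma 7.2.

The assumption $\alpha<1/(N+1)$ means precisely that $\delta\epsilon^{-\alpha}$ is a positive power of $\epsilon$. Lemma 6.4 and the coercivity of $M_0$ therefore give
$$\langle A\Phi,\Phi\rangle=-\kappa\langle v_i,M_0v_i\rangle+o(1)\le-c<0.$$

Choose $j\ne i$ and a frequency $k$ of the torus comparable to $\epsilon^{-1/3}$. Put $\eta=e^{\mathrm ikx_j}$ and $\phi=\eta\Phi$. Since $\Phi$ is real and $\alpha<1/3$,
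$$\langle A\phi,\phi\rangle=\langle A\Phi,\Phi\rangle+\epsilon^2k^2\|\Phi\|^2\le-c+o(1).$$

We next show that the nonlocal part of $\langle S\phi,\phi\rangle$ tends to zero. The commutator $[R_0,\eta]$ has norm at most $C\epsilon k$ on $L^2$, and $\epsilon k\|\Phi\|\to0$. Using Lemma 6.1 and $-\Delta v_i=\partial_i[g(u,v)]$, we find that in $L^2$,
$$\tilde b_0^{\,t}\phi=\eta M_0v_i+o(1)=\eta\,\partial_ih_1+\eta h_2+o(1),\qquad h_1=g(u,v),\quad h_2=(ab/V-g_v)v_i.$$
Both $h_1$ and $h_2$ are bounded, and their gradients have $L^1$ norm $O(\epsilon^{-\alpha})$ by (2.1) and (6.2). Because $j\ne i$,
$$\frac{1+\xi_i^2}{1+|\xi+ke_j|^2}\le C\min\Big\{1,\frac{1+|\xi|^2}{k^2}\Big\}.$$
The Fourier series version of (4.3) gives
$$\|\tilde b_0^{\,t}\phi\|_{H^{-1}}^2\le C\epsilon^{-\alpha}/k+o(1)\to0.$$

Therefore $\langle S\phi,\phi\rangle\le-c+o(1)$. On the other hand, Lemma 7.2 gives $\langle S\phi,\phi\rangle\ge-C_s\epsilon^{-s}\delta\epsilon^{-\alpha}$, which tends to $0$ for small $s$. This contradiction proves the area bound.

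Finally, suppose that $g\ne0$ on the branches $u=h_\pm(v)$. Outside $\Sigma_2$, (6.2) and interior estimates for the equation of $u_i$ give $f(u,v)=-\epsilon^2\Delta u=O(\epsilon)$. There $f_u<-\sigma/2$, so $u$ is close to one of $h_\pm(v)$ and $|\Delta v|=|g(u,v)|\ge c$. Since $|\Sigma_2|\to0$, the condition on $\Delta v$ holds automatically. ∎
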